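\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm:dual}}
\newtheorem*{introB}{Corollary \ref{cor:finite}}
\newtheorem*{introC}{Theorem \ref{thm:full}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bE}{\mathbf{E}}
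\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ig}{I_{\cG}}
\newcommand{\igg}{I_{\GG}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Sus}{\Sigma^\infty_+}

\title[Dualizing spheres by finite approximation]{Dualizing spheres for compact $p$-adic analytic groups by finite approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beaudry, Goerss, Hopkins, and Stojanoska attached a dualizing sphere $\ig$ to every compact $p$-adic analytic group $\cG$. They used it to describe the equivariant $K(n)$-local dual of the Lubin--Tate spectrum, and they identified it with the adjoint sphere $S^\fg$ over certain small subgroups of $\cG$. Clausen later made this identification over the whole group. We give an elementary proof of the identification, also over the whole group. It rests on Lazard's calculation of the cohomology of a uniform group and on the fact that a tower of nonempty finite sets has a nonempty limit. We also give a short proof of the formula for the dual of the Lubin--Tate spectrum.
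\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a height $n\geq 1$. Let $\bK$ be Morava $K$-theory, $\bE$ the Lubin--Tate spectrum, and $\GG$ the Morava stabilizer group. Write $DX=F(X,L_\bK S^0)$. By an observation of Hopkins, written up by Strickland \cite{St}, the spectrum $D\bE$ is equivalent to $\Sigma^{-n^2}\bE$. In general no such equivalence respects the action of $\GG$. Beaudry, Goerss, Hopkins, and Stojanoska \cite{BGHS} showed that the discrepancy is measured by a sphere which depends only on the group.

Their construction applies to any compact $p$-adic analytic group $\cG$. Such a group has a standard sequence of open normal subgroups $\Gamma_i$ and a Lie algebra $\fg$, and one sets
\[
\ig=\hocolim_i \Sus B\Gamma_i,\qquad S^\fg=\hocolim_i\Sus B(p^i\fg).
\]
The colimits are $p$-completed and run over transfers, and $\cG$ acts by conjugation. Both spectra are $p$-complete spheres of dimension $d=\dim\cG$. There are two principal theorems about them in \cite{BGHS}, and we reprove both. The first is Theorem 11.16 of that paper.

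\begin{introA}
There is a $\GG$-equivariant equivalence $D\bE\simeq F(\igg,\bE)$.
\end{introA}

To calculate with this formula one has to recognize $\igg$. The \emph{Linearization Hypothesis}, which goes back to Clausen \cite[\S 6.4]{C11}, asserts that $\ig\simeq S^\fg$. The second and harder theorem, \cite[Theorem 8.11]{BGHS}, is the following statement under the additional assumption that the $p$-Sylow subgroup of $H/H\cap Z(\cG)$ is elementary abelian.

\begin{introB}
If $H\subseteq\cG$ is a closed subgroup and $H/H\cap Z(\cG)$ is finite, then $\ig$ and $S^\fg$ are $H$-equivariantly equivalent.
\end{introB}

Our proof needs no assumption on Sylow subgroups. After one lemma about limits of continuous actions, it also applies to the whole group.

\begin{introC}
There is an equivalence $\ig\simeq S^\fg$ of $p$-complete spectra with continuous $\cG$-action.
\end{introC}

We know of two earlier approaches. The proof in \cite{BGHS} classifies spheres with an action of an elementary abelian $p$-group, using Lannes theory and the cohomology of $B\mathrm{Gl}_1(S^0)$. It then compares characteristic classes by following the cohomology of the groups $\Gamma_i/\Gamma_j$ through a doubly indexed system of spectral sequences. Clausen \cite{C25} proves the full Linearization Hypothesis. He works in a six functor formalism on light condensed anima, deforms $\cG$ to its Lie algebra in a family over $\mathbb{Q}_p$, and constructs an isomorphism between the stalks at $0$ and $1$ of certain $\mathbb{Q}_p^\times$-equivariant sheaves.

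The proof given here uses none of these tools. We look for an equivariant map $\ig\to S^\fg$ and ask only that it be nonzero on $H^d(-,\FF_p)$. First replace $S^\fg$ by an approximation $T$ whose total homotopy is finite. The canonical map $\Sus B\fg\to T$ then factors through $\Sus B(\fg/p^r\fg)$ for some $r$. But $\fg/p^r\fg$ is also an equivariant quotient of $\Gamma_i$ for every large $i$, so we obtain maps $\Sus B\Gamma_i\to T$, and these are nonzero on $H^d$. We do not check that they are compatible as $i$ and $T$ vary. There are only finitely many homotopy classes at each stage, so some compatible choice must exist.

Several ingredients are due to others. The idea of comparing the two spheres through their common finite quotients, in a range of degrees, comes from \cite[\S 8]{BGHS}, where it is applied to Borel cohomology. Assembling maps by compactness is a standard device of Sullivan's theory of profinite completion \cite{Su}. The new point is that together they produce the equivalence itself, so that no classification of equivariant spheres is required. Because it relies on a choice, our argument does not give a canonical equivalence, as Clausen's construction does. Our proof of Theorem \ref{thm:dual} starts, as in \cite{St} and \cite[\S 11]{BGHS}, by writing $D\bE$ as a limit over transfers. We then use a single product map in place of the interchange of limits and colimits in \cite{BGHS}. No result of \cite{BGHS} or \cite{C25} is used in the proofs.

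\subsection*{Organization of the paper}
Section \ref{sec:spheres} recalls Lazard's theorems and constructs the two spheres. Section \ref{sec:finite} contains the main argument, and these two sections are all that is needed for Corollary \ref{cor:finite}. Section \ref{sec:cont} treats continuous actions, and Section \ref{sec:dual} treats the Lubin--Tate spectrum.

\section{Uniform groups and the two spheres}\label{sec:spheres}

\begin{notation}
Spectra, smash products, and homotopy colimits are implicitly $p$-completed. Homology and cohomology have coefficients in $\FF_p$ unless others are shown, and the cohomology of a profinite group is continuous. For an abstract group $Q$, a $Q$-spectrum is a functor from $BQ$ to the $\infty$-category of spectra. We write $F_Q(X,Y)$ for the spectrum of equivariant maps and $[X,Y]^Q$ for its $\pi_0$. The $m$th Postnikov section is denoted $P_m$.
\end{notation}

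Let $\cG$ be a compact $p$-adic analytic group of dimension $d$. Choose an open normal subgroup $\Gamma_1$ which is uniform (that is, uniformly powerful) \cite[Corollary 8.34]{DDMS}, and put $\Gamma_i=\Gamma_1^{p^{i-1}}$. The Lie algebra $\fg\cong\ZZ_p^d$ is the set $\Gamma_1$ with the addition
\[
x+y=\lim_k\,(x^{p^k}y^{p^k})^{p^{-k}}.
\]
The groups $\Gamma_i$ and $p^i\fg$ are all uniform of dimension $d$. We need two classical facts, due to Lazard \cite{La}. For the first see \cite[\S\S 4.1, 4.3]{DDMS}, and for the second see \cite[Theorem 5.1.5]{SW}.

\begin{thm}\label{thm:lazard}
(1) For $i>r\geq 1$, the map $x\mapsto x^{p^{i-1}}$ induces an isomorphism of groups $\fg/p^r\fg\cong\Gamma_i/\Gamma_{i+r}$. It commutes with every continuous automorphism of $\Gamma_1$.

(2) If $U$ is uniform of dimension $d$, then $H^*(U)$ is the exterior algebra on the $d$-dimensional vector space $H^1(U)=\Hom(U,\FF_p)$.
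\end{thm}

In particular a uniform group of dimension $d$ has $p$-cohomological dimension $d$.

\begin{defn}\label{def:spheres}
For a uniform group $U$, let
\[
X_j(U)=\Sus B(U/U^{p^j}),\qquad X(U)=\holim_j X_j(U).
\]
The finite coverings $B(U^p/U^{p^j})\to B(U/U^{p^j})$, $j\geq1$, are pulled back from one another. Their transfers therefore define a map $\tr\colon X(U)\to X(U^p)$, equivariant for the automorphisms of $U$. Taking colimits along these maps, we set
\[
\ig=\hocolim_i X(\Gamma_i),\qquad S^\fg=\hocolim_i X(p^i\fg).
\]
\end{defn}

These are the spheres of \cite[\S 5]{BGHS}. There $X(U)$ is denoted $\Sus BU$, and the transfers are constructed on this same inverse limit. We never use the cohomology of $U$ as an abstract group.

\begin{lem}\label{lem:coh}
(1) The spectrum $X(U)$ is connective, and the natural map
\[
H^*(U)=\colim_j H^*X_j(U)\longrightarrow H^*X(U)
\]
is an isomorphism.

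(2) The spectra $\ig$ and $S^\fg$ are $p$-complete $d$-spheres. The maps
\[
X(\Gamma_i)\to X(\Gamma_{i+1})\to\ig\qquad\text{and}\qquad X(\fg)\to S^\fg
\]
induce isomorphisms on $H^d$.
\end{lem}

\begin{proof}
The tower $\pi_0X_j(U)$ is constant, so $X(U)$ is connective. Since $H\FF_p$ has a cell structure with finite skeleta, $H\FF_p\wedge(-)$ commutes with products of connective spectra, and hence with limits of towers of them. Each $H_sX_j(U)$ is finite, so $H_sX(U)=\lim_jH_sX_j(U)$. This is the dual of the finite dimensional vector space $H^s(U)$, which proves (1).

For (2), consider $\tr\colon H^s(U^p)\to H^s(U)$. It is induced by the surjection of $U$-modules $\FF_p[U/U^p]\to\FF_p$, so it is onto in the top degree $s=d$. By Theorem \ref{thm:lazard} it is then an isomorphism in that degree. Restriction from $U$ to $U^p$ is zero on $H^1$, hence in all positive degrees. So for $s<d$, $x\in H^s(U^p)$, and $y\in H^{d-s}(U)$ we have $\tr(x)\,y=\tr(x\,\res(y))=0$. As $H^*(U)$ is an exterior algebra, this forces $\tr(x)=0$. Thus both colimits are bounded below and have the mod $p$ homology of $S^d$, and (2) follows from the Hurewicz theorem.
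\end{proof}

\section{Linearization for finite groups}\label{sec:finite}

Let $Q$ be a finite group acting on $\Gamma_1$ by continuous automorphisms. It then acts on everything in Definition \ref{def:spheres}. Call a $Q$-spectrum $T$ \emph{$\pi$-finite} if $\bigoplus_t\pi_tT$ is a finite $p$-group.

\begin{lem}\label{lem:finite}
Let $U$ be $\fg$ or one of the $\Gamma_i$, and let $T$ be $\pi$-finite. Then $[X(U),T]^Q$ is finite, and
\[
\colim_j\,[X_j(U),T]^Q\longrightarrow[X(U),T]^Q
\]
is an isomorphism.
\end{lem}

\begin{proof}
By the Postnikov tower of $T$ and the five lemma, we may assume $T=\Sigma^tHM$, where $M$ is a finite $Q$-module with $pM=0$. Let $Z$ be a connective $Q$-spectrum whose mod $p$ homology is finite in each degree. The Postnikov filtration of $H\FF_p\wedge Z$ gives a natural first quadrant spectral sequence
\[
H^s(Q,H^uZ\otimes M)\Longrightarrow[Z,\Sigma^{s+u}HM]^Q.
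\]
The functors $H^s(Q,-)$ take finite $\FF_p[Q]$-modules to finite groups, and they commute with filtered colimits. Both claims now follow from Lemma \ref{lem:coh}(1).
\end{proof}

\begin{thm}\label{thm:main}
There is a $Q$-equivariant equivalence $\ig\to S^\fg$.
\end{thm}

\begin{proof}
For $m\geq1$ let $T_m=P_{d+m}(S^\fg/p^m)$. These $Q$-spectra are $\pi$-finite and form a tower with limit $S^\fg$. The maps $S^\fg\to T_{m+1}\to T_m$ are isomorphisms on $H^d\cong\FF_p$. Define
\[
A_m=\{\,f\in[X(\Gamma_m),T_m]^Q\ :\ H^d(f)\neq0\,\}.
\]
This set is finite by Lemma \ref{lem:finite}. By Lemma \ref{lem:coh}(2), composing with $\tr\colon X(\Gamma_m)\to X(\Gamma_{m+1})$ and with $T_{m+1}\to T_m$ defines a map $A_{m+1}\to A_m$.

\smallskip
\textbf{Step 1.} \emph{Each $A_m$ is nonempty.} Let $x_1,\dots,x_d$ be a basis of $\Hom(\fg,\FF_p)$. The composite
\[
c\colon X(\fg)\longrightarrow S^\fg\longrightarrow T_m
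\]
is an isomorphism on $H^d$, so there is a class $v\in H^dT_m$ with $c^*v=x_1\cdots x_d$. By Lemma \ref{lem:finite}, $c$ factors through an equivariant map
\[
a\colon\Sus B(\fg/p^r\fg)\longrightarrow T_m
\]
for some $r\geq1$. Regard the $x_k$ as characters of $\fg/p^r\fg$. The classes $a^*v$ and $x_1\cdots x_d$ have the same image in $H^d(\fg)=\colim_rH^d(\fg/p^r\fg)$. After increasing $r$ we may therefore assume that
\[
a^*v=x_1\cdots x_d\in H^d(\fg/p^r\fg).
\]

Now choose $i>\max(r,m)$. Theorem \ref{thm:lazard}(1) gives an equivariant surjection $q\colon\Gamma_i\to\Gamma_i/\Gamma_{i+r}\cong\fg/p^r\fg$. Because $q$ is onto, the $d$ characters $q^*x_k$ are linearly independent. By Theorem \ref{thm:lazard}(2), their product $q^*a^*v$ is nonzero in $H^d(\Gamma_i)$. Hence
\[
X(\Gamma_m)\xrightarrow{\ \tr\ }X(\Gamma_i)\xrightarrow{\ q\ }\Sus B(\fg/p^r\fg)\xrightarrow{\ a\ }T_m
\]
belongs to $A_m$.

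\smallskip
\textbf{Step 2.} \emph{Passage to the limit.} The $A_m$ form a tower of nonempty finite sets, so there is an element $(f_m)\in\lim_mA_m$. By cofinality of the diagonal,
\[
F_Q(\ig,S^\fg)\simeq\holim_{i,m}F_Q(X(\Gamma_i),T_m)\simeq\holim_mF_Q(X(\Gamma_m),T_m).
\]
The Milnor sequence shows that $(f_m)$ comes from an equivariant map $f\colon\ig\to S^\fg$. Since $f_1$ factors through $f$, the map $f$ is nonzero on $H^d$. It is thus a map of $p$-complete $d$-spheres whose degree is a unit, and so it is an equivalence.
\end{proof}

\begin{cor}\label{cor:finite}
If $H\subseteq\cG$ is a closed subgroup and $H/H\cap Z(\cG)$ is finite, then $\ig$ and $S^\fg$ are $H$-equivariantly equivalent.
\end{cor}

\begin{proof}
The conjugation action of $H$ on $\Gamma_1$ factors through $Q=H/H\cap Z(\cG)$. Apply Theorem \ref{thm:main} and restrict along $H\to Q$.
\end{proof}

\section{Linearization for the whole group}\label{sec:cont}

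To run the same argument with $Q=\cG$, we need a category in which the spectral sequence of Lemma \ref{lem:finite} involves continuous cohomology. We use the $\infty$-category of \emph{discrete $\cG$-spectra}, that is, of hypercomplete sheaves of spectra on finite continuous $\cG$-sets. A $p$-complete spectrum with continuous $\cG$-action will mean a $p$-complete object of this category.

\begin{rem}[{\bf Discrete $\cG$-spectra}]\label{rem:discrete}
We recall the standard properties from \cite{Da}, \cite[\S\S 2--3]{BD}, and \cite[\S 4.1]{CM}. Part (b) uses that $\cG$ has finite virtual cohomological dimension.

(a) The category is stable and presentably symmetric monoidal. A spectrum with an action of a finite continuous quotient of $\cG$ gives an object by inflation. Each object $Z$ has an underlying spectrum $|Z|$, on which the abstract group $\cG$ acts. The functor $|-|$ detects equivalences and preserves colimits, smash products, and Postnikov sections. The groups $\pi_tZ=\pi_t|Z|$ are discrete $\cG$-modules, and $[S^0,\Sigma^sHM]^\cG=H^s(\cG,M)$ for a discrete module $M$.

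(b) Every object is the limit of its Postnikov tower. The fixed point spectra $Z^{h\Gamma_k}=F_\cG(\Sus\cG/\Gamma_k,Z)$ satisfy $|Z|\simeq\hocolim_kZ^{h\Gamma_k}$. If the homotopy groups of $Z$ are $p$-groups, there is a strongly convergent spectral sequence
\[
H^s(\Gamma_k,\pi_tZ)\Longrightarrow\pi_{t-s}Z^{h\Gamma_k},\qquad 0\leq s\leq d.
\]
\end{rem}

We continue to complete everything at $p$, including $|Z|$. This does not affect $Z/p^m$. If a discrete module $M$ is a finite $p$-group, then $H^s(\Gamma_k,M)$ is finite, by Theorem \ref{thm:lazard}(2) and induction on the order of $M$. Hence $H^s(\cG,M)$ is finite too, by the Hochschild--Serre spectral sequence.

Let $U$ be $\Gamma_i$ or $p^i\fg$. The group $\cG$ acts on $X_j(U)$ through a finite quotient, so Definition \ref{def:spheres} can be carried out in discrete $\cG$-spectra. Since $|-|$ need not preserve limits, we must check that this gives the same underlying spectra.

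\begin{lem}\label{lem:limit}
Let $X^c$ be the limit of the tower $X_j(U)$ in discrete $\cG$-spectra. The natural map $|X^c|\to X(U)$ is an equivalence.
\end{lem}

\begin{proof}
It suffices to work modulo $p$. The groups $M_{t,j}=\pi_t(X_j(U)/p)$ are finite. Their limit is $M_t=\pi_t(X(U)/p)$, which is also finite, because $X(U)$ is connective with finite mod $p$ homology. A tower of finite groups with finite limit is pro-isomorphic to that limit. So $M_t$ is a discrete module, and $\lim_jH^s(\Gamma_k,M_{t,j})=H^s(\Gamma_k,M_t)$.

The spectral sequences of Remark \ref{rem:discrete}(b) for the $X_j(U)/p$ consist of finite groups and lie in the range $0\leq s\leq d$. We may therefore take their limit over $j$, and then the colimit over $k$, to obtain a strongly convergent spectral sequence
\[
\colim_kH^s(\Gamma_k,M_t)\Longrightarrow\pi_{t-s}|X^c/p|.
\]
The left side is $M_t$ for $s=0$ and vanishes for $s>0$. So the edge map $\pi_t|X^c/p|\to M_t$ is an isomorphism, and this is the map in question.
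\end{proof}

Thus $X(U)$, $\ig$, and $S^\fg$, with their $\cG$-actions, underlie discrete $\cG$-spectra. We use the same names for these.

\begin{thm}\label{thm:full}
There is an equivalence $\ig\simeq S^\fg$ of $p$-complete spectra with continuous $\cG$-action. In particular the two are equivalent as spectra with an action of the abstract group $\cG$.
\end{thm}

\begin{proof}
Read Section \ref{sec:finite} in discrete $\cG$-spectra, with $Q=\cG$. Lemma \ref{lem:coh} remains available by Lemma \ref{lem:limit}. The spectral sequence in Lemma \ref{lem:finite} now has continuous cohomology as its $E_2$-term. This is finite on finite $\FF_p[\cG]$-modules and commutes with filtered colimits of discrete modules, so that lemma holds with the same proof. The only further property of the category used in Theorem \ref{thm:main} is the equivalence $S^\fg\simeq\holim_mT_m$. It follows from $p$-completeness and Remark \ref{rem:discrete}(b).
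\end{proof}

\section{The dual of the Lubin--Tate spectrum}\label{sec:dual}

This section does not depend on the linearization theorems, except for its last corollary. Apart from the discrete $\cG$-spectra themselves, equivariance now refers to the abstract group.

\subsection{Limits over transfers}
Let $W_i=F(\Sus\cG/\Gamma_i,S^0)$ and $W=\hocolim_iW_i$. Left translation makes these commutative rings in discrete $\cG$-spectra, and right translation gives a second, commuting, action. Finite wedges agree with finite products, so $W_i\simeq\Sus\cG/\Gamma_i$. For a discrete $\cG$-spectrum $Z$ we therefore have
\begin{equation}\label{eq:W}
(Z\wedge W_i)^{h\cG}\simeq Z^{h\Gamma_i}\simeq F_\cG(W_i,Z).
\end{equation}
Right translation induces the residual action on $Z^{h\Gamma_i}$. The map $W_i\to W_{i+1}$ induces restriction on the left of \eqref{eq:W} and transfer on the right. Define
\[
L(Z)=F_\cG(W,Z)\simeq\holim_{\tr}Z^{h\Gamma_i}.
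\]

\begin{lem}\label{lem:trivial}
Let $T$ be $S^0$ or a $\pi$-finite spectrum, with trivial action. There is a $\cG$-equivariant equivalence $L(T)\simeq F(\ig,T)$, natural in $T$.
\end{lem}

\begin{proof}
For $j\geq i$ let $O_{i,j}=(W_i)_{h(\cG/\Gamma_j)}$. This is the suspension spectrum of $\Gamma_i\backslash E(\cG/\Gamma_j)$, and $O_{i,j}\to O_{i+1,j}$ is the transfer. We first compare its translation action with conjugation. Let $(\gamma,g)\in\Gamma_1\rtimes\cG$ act on $E(\cG/\Gamma_j)$ by $x\mapsto\gamma gx$, and on $E(\Gamma_1/\Gamma_j)$ by $x\mapsto\gamma gxg^{-1}$. Both spaces are contractible, and $\Gamma_1/\Gamma_j$ acts freely on both. So the two projections from their product induce $\cG$-equivalences on $\Gamma_i$-orbits, compatibly with $j$ and with the covering maps. This identifies the diagram $O_{i,j}$ equivariantly with the diagram $\Sus B(\Gamma_i/\Gamma_j)$ of Definition \ref{def:spheres}.

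For $\pi$-finite $T$ we have $F(O_{i,j},T)=F_{\cG/\Gamma_j}(W_i,T)$. Inflation and projection give natural equivariant maps
\[
F_\cG(W_i,T)\longleftarrow\hocolim_jF(O_{i,j},T)\longrightarrow F(X(\Gamma_i),T),
\]
compatible with the transfers. For $T=H\FF_p$ they are equivalences, since all three terms compute $H^*(\Gamma_i)$. By induction they are equivalences for every $\pi$-finite $T$. Now take the limit over $i$. For the sphere, take a further limit over $T=P_m(S^0/p^m)$.
\end{proof}

There is a pairing $F_\cG(S^0,Z\wedge W)\wedge F_\cG(W,S^0)\to F_\cG(W,Z)$ which sends $(z,\phi)$ to the composite
\[
W\xrightarrow{z\wedge1}Z\wedge W\wedge W\xrightarrow{1\wedge\mathrm{mult}}Z\wedge W\xrightarrow{1\wedge\phi}Z.
\]
It is equivariant, because right translation acts on $W$ by ring maps. The colimit of \eqref{eq:W} gives a map $|Z|\to(Z\wedge W)^{h\cG}$, and so we obtain a natural equivariant map
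\[
\mu_Z\colon|Z|\wedge L(S^0)\longrightarrow L(Z).
\]
The next result is a form for spectra of Serre's description of the dualizing module \cite[\S I.3.5]{Se}.

\begin{prop}\label{prop:product}
If each $\pi_tZ$ is a finite $p$-group, then $\mu_Z$ is an equivalence.
\end{prop}

\begin{proof}
We may ignore the equivariance of $\mu_Z$. By Lemma \ref{lem:trivial}, $L(S^0)\simeq S^{-d}$. Choose a generator $\phi\in\pi_{-d}L(S^0)$, with components $\phi_i\in\pi_{-d}(S^0)^{h\Gamma_i}$. The homotopy groups of $Z^{h\Gamma_i}$ are finite by Remark \ref{rem:discrete}(b). Hence $\mu_Z$ is given on homotopy by
\[
\pi_tZ=\colim_{\res}\pi_tZ^{h\Gamma_i}\longrightarrow\lim_{\tr}\pi_{t-d}Z^{h\Gamma_i},\qquad z\longmapsto(z\,\phi_i)_{i\gg0}.
\]
This involves only the action of $\Gamma_1$, so we may assume $\cG=\Gamma_1$. For fixed $t$, Remark \ref{rem:discrete}(b) shows that neither side changes if we discard the homotopy groups of $Z$ outside a large finite range. So we may also assume that $Z$ is $\pi$-finite.

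As $\Gamma_1$ is a pro-$p$ group, $Z$ is then a finite extension of shifts of $H\FF_p$ with trivial action. Since $\mu$ is a transformation of exact functors, it remains to treat $Z=H\FF_p$. In that case both sides are $\Sigma^{-d}H\FF_p$, by Lemma \ref{lem:trivial}. The class $1\wedge\phi$ is sent to the image of $\phi$ under $F(\ig,S^0)\to F(\ig,H\FF_p)$, which is a generator.
\end{proof}

\subsection{The Morava stabilizer group}
Now take $\cG=\GG$, so that $d=n^2$. Fix a finite spectrum $V$ of type $n$. Call a map a \emph{$V$-equivalence} if it becomes an equivalence after smashing with $V$. Such maps are $\bK$-equivalences, and they are closed under homotopy limits.

Let $\bE^{h\Gamma_i}$ be the fixed point spectra of Devinatz and Hopkins \cite{DH}. Their colimit $\bF=\hocolim_i\bE^{h\Gamma_i}$ is a commutative ring in discrete $\GG$-spectra. We use the following two results.

\begin{thm}\label{thm:inputs}
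(1) \textup{(\cite{DH}, \cite[\S 6]{Da}, \cite[\S\S 6, 8]{BD})} The equivariant map $|\bF|\to\bE$ is a $V$-equivalence. So are the canonical maps $\bE^{h\Gamma_i}\to\bF^{h\Gamma_i}$ and $L_\bK S^0\simeq\bE^{h\GG}\to\bF^{h\GG}$.

(2) \textup{(\cite[Theorem 5.4.4 and \S 6.4]{Ro})} The map $L_\bK S^0\to\bE^{h\Gamma_i}$ is a $\bK$-local Galois extension with finite group $\GG/\Gamma_i$. As for every finite Galois extension, the trace pairing $(a,b)\mapsto\tr(ab)$ is adjoint to an equivalence $\bE^{h\Gamma_i}\simeq D(\bE^{h\Gamma_i})$.
\end{thm}

These sources take the Honda formal group. As in \cite[\S 10]{BGHS}, the Devinatz--Hopkins theory also applies to the supersingular formal groups considered there. The remaining assertions are general facts about Galois extensions, so the argument below covers those formal groups as well.

\begin{thm}\label{thm:dual}
There is a $\GG$-equivariant equivalence
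\[
D\bE\simeq F(\igg,\bE)\simeq L_\bK(\igg^{-1}\wedge\bE),
\]
where $\GG$ acts diagonally on the last two spectra.
\end{thm}

\begin{proof}
Evaluation, followed by multiplication in $\bF$, defines pairings
\[
F_\GG(W_i,\bF)\wedge(\bF\wedge W_i)^{h\GG}\longrightarrow\bF^{h\GG}\longrightarrow L_\bK\bF^{h\GG}\simeq L_\bK S^0.
\]
Their adjoints $F_\GG(W_i,\bF)\to D((\bF\wedge W_i)^{h\GG})$ are natural in the object $W_i$. They therefore commute coherently with right translation and with the maps $W_i\to W_{i+1}$. Under \eqref{eq:W} the pairing is the trace pairing on $\bF^{h\Gamma_i}$, so each adjoint is a $V$-equivalence by Theorem \ref{thm:inputs}. In the limit we get an equivariant $V$-equivalence
\[
L(\bF)\longrightarrow D(\hocolim_i\bF^{h\Gamma_i})\simeq D|\bF|\simeq D\bE.
\]

Next, the groups $\pi_t(\bF\wedge V)\cong\bE_tV$ are finite $p$-groups. Since $\mu_\bF\wedge V=\mu_{\bF\wedge V}$, Proposition \ref{prop:product} shows that $\mu_\bF$ is a $V$-equivalence. Lemma \ref{lem:trivial} identifies $L(S^0)$ with $\igg^{-1}=F(\igg,S^0)$. Altogether we have equivariant $V$-equivalences
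\[
F(\igg,\bE)\simeq\bE\wedge\igg^{-1}\longleftarrow|\bF|\wedge\igg^{-1}\xrightarrow{\ \mu_\bF\ }L(\bF)\longrightarrow D\bE.
\]
The two ends are $\bK$-local, so applying $L_\bK$ finishes the proof.
\end{proof}

Combining Theorems \ref{thm:full} and \ref{thm:dual} gives the form of the result that is used in calculations.

\begin{cor}
There is a $\GG$-equivariant equivalence $D\bE\simeq L_\bK(S^{-\fg}\wedge\bE)$.
\end{cor}

\begin{thebibliography}{DDMS}

\bibitem[BGHS]{BGHS} A.~Beaudry, P.~G. Goerss, M.~J. Hopkins, and V.~Stojanoska, \emph{Dualizing spheres for compact $p$-adic analytic groups and duality in chromatic homotopy}, Invent. Math. \textbf{229} (2022); arXiv:2010.09518.

\bibitem[BD]{BD} M.~Behrens and D.~G. Davis, \emph{The homotopy fixed point spectra of profinite Galois extensions}, Trans. Amer. Math. Soc. \textbf{362} (2010); arXiv:0808.1092.

\bibitem[C11]{C11} D.~Clausen, \emph{$p$-adic $J$-homomorphisms and a product formula}, arXiv:1110.5851.

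\bibitem[C25]{C25} D.~Clausen, \emph{Duality and linearization for $p$-adic Lie groups}, arXiv:2506.18174.

\bibitem[CM]{CM} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021); arXiv:1905.06611.

\bibitem[Da]{Da} D.~G. Davis, \emph{Homotopy fixed points for $L_{K(n)}(E_n\wedge X)$ using the continuous action}, J. Pure Appl. Algebra \textbf{206} (2006); arXiv:math/0501474.

\bibitem[DH]{DH} E.~S. Devinatz and M.~J. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology \textbf{43} (2004), 1--47.

\bibitem[DDMS]{DDMS} J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann, and D.~Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge University Press, 1999.

\bibitem[La]{La} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965), 389--603.

\bibitem[Ro]{Ro} J.~Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. \textbf{192} (2008), no.~898; arXiv:math/0502183.

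\bibitem[Se]{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[St]{St} N.~P. Strickland, \emph{Gross--Hopkins duality}, Topology \textbf{39} (2000), 1021--1033.

\bibitem[Su]{Su} D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.

\bibitem[SW]{SW} P.~Symonds and T.~Weigel, \emph{Cohomology of $p$-adic analytic groups}, in New horizons in pro-$p$ groups, Progr. Math. \textbf{184}, Birkh\"auser, 2000, 349--410.

\end{thebibliography}

\end{document}
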